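\documentclass[11pt]{amsart}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\ball}{Ball}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\re}{Re}
\newcommand{\cl}[1]{\mathcal{#1}}
\newcommand{\bb}[1]{\mathbb{#1}}

\begin{document}

\title[Vector functionals and pairs of invariant subspaces]{Norms of vector functionals and pairs of invariant subspaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Anoussis, Ozawa and Todorov proved that von Neumann algebras and CSL algebras have property (V), a lower bound for the norms of vector functionals in terms of invariant subspaces. We determine the operator algebras all of whose matrix algebras have this property. For a reflexive algebra, the condition is that $P\vee Q+P\wedge Q-P$ be invariant whenever the projections $P$ and $Q$ are. The same condition characterises property (V) itself for reflexive algebras in finite dimensions, and for those whose diagonal has a cyclic vector or is properly infinite.
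\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{s_intro}

Let $H$ be a Hilbert space and $\cl A\subseteq\cl B(H)$ be an operator algebra, which we always take to be unital and norm closed. Write $\Lat\cl A$ for its lattice of invariant projections. The vector functional $\omega_{x,y}:T\mapsto(Tx,y)$ vanishes on $\cl A$ precisely when some invariant subspace contains $x$ and is orthogonal to $y$. Anoussis, Ozawa and Todorov \cite{aot} introduced a quantitative form of this fact: $\cl A$ has \emph{property (V)} if
\begin{equation}\label{eq_V}
\inf_{L\in\Lat\cl A}\left(\|L^\perp x\|^2+\|Ly\|^2\right)\leq\|\omega_{x,y}|_{\cl A}\|,\qquad x,y\in H.
\end{equation}
They asked which algebras have this property, and established it for two classes. For von Neumann algebras they used the standard form and the Powers--St\o rmer inequality. For algebras of commutative subspace lattices (CSL algebras) they used Hopenwasser's interpolation theorem \cite{hop}. They also showed that the algebra of two subspaces in generic position satisfies (\ref{eq_V}) up to a constant exactly when the angle between the subspaces is positive. We are not aware of later work on their question.

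In this paper we show that the two positive results are instances of one theorem, and that this theorem has a converse. We say that a lattice $\cl L$ of projections satisfies \emph{condition (O)} if
\begin{equation}\tag{O}
P\vee Q+P\wedge Q-P\in\cl L\qquad\mbox{for all }P,Q\in\cl L.
\end{equation}
The projection displayed is the orthocomplement of $P$ between $P\wedge Q$ and $P\vee Q$. It equals $Q$ when $P$ and $Q$ commute, and it belongs to every von Neumann algebra containing $P$ and $Q$. Thus both classes of \cite{aot} are covered. We say that $\cl A$ has the \emph{complete property (V)} if $M_n(\cl A)\subseteq\cl B(H^n)$ has property (V) for every $n$.

Our main result, Theorem \ref{th_main}, is that \emph{a reflexive algebra has the complete property (V) if and only if its lattice satisfies (O)}. The same theorem describes the structure of these lattices, and characterises the complete property (V) for arbitrary operator algebras by a spectral condition. In Section \ref{s_scalar} we show that a reflexive algebra has property (V) itself if and only if its lattice satisfies (O), provided that $H$ is finite dimensional, or that $\cl A\cap\cl A^*$ has a cyclic vector or is properly infinite. We have not been able to decide whether (V) implies (O) without any such assumption. Our proofs are independent of the results of \cite{aot} and \cite{hop}, and make no separability assumption.

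\smallskip

We now collect the notation and the facts that will be used. Projections are identified with their ranges, and $X^{(n)}$ is the direct sum of $n$ copies of $X$. For a set $\cl L$ of projections, $\Alg\cl L$ is the algebra of operators leaving them invariant, $\cl L^\perp=\{L^\perp:L\in\cl L\}$, and $\Conv\cl L$ is the weakly (equivalently, strongly) closed convex hull of $\cl L$. The algebra $\cl A$ is \emph{reflexive} if $\cl A=\Alg\Lat\cl A$. Since $\Lat\cl A^*=(\Lat\cl A)^\perp$, property (V), its complete version and condition (O) all pass from $\cl A$ to $\cl A^*$. We refer to this as \emph{duality}.

An \emph{interval} of $\cl A$ is a projection $G=F-E$, where $E\leq F$ are in $\Lat\cl A$. The compression $T\mapsto T_G=GT|_G$ is a homomorphism of $\cl A$ onto an algebra $\cl A_G$, and
\begin{equation}\label{eq_comp}
(Tx,y)=(T_GGx,Gy),\qquad T\in\cl A,\ x\in F,\ y\in E^\perp.
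\end{equation}
The invariant projections of $\cl A_G$ are the projections $L-E$ with $L\in\Lat\cl A$ and $E\leq L\leq F$. We call $G$ \emph{reductive} if all of them commute with $\cl A_G$. This property passes to subintervals and is unaffected by duality. In formulas for operators on $G$, the letter $I$ denotes the identity of $G$.

The \emph{generic part} of two projections $P$ and $Q$ is
$$G(P,Q)=I-P\wedge Q-P\wedge Q^\perp-P^\perp\wedge Q-P^\perp\wedge Q^\perp.$$
It commutes with $P$ and $Q$, and is zero if and only if $PQ=QP$. The restrictions of $P$ and $Q$ to it are in \emph{generic position}, that is, their four meets above vanish. By Halmos' theorem \cite{ha}, two subspaces in generic position are unitarily equivalent to the graphs in $H_0\oplus H_0$ of $\Lambda$ and $-\Lambda$, where $0\leq\Lambda\leq I$ and $\ker\Lambda=\ker(I-\Lambda)=\{0\}$.

Finally, we use the minimax theorem \cite{fan} in the following form. If $\cl X$ is a compact convex set, $\cl Y$ is a convex set, and $f:\cl X\times\cl Y\to\bb R$ is continuous and affine in the first variable and convex in the second, then $\max_{\cl X}\inf_{\cl Y}f=\inf_{\cl Y}\max_{\cl X}f$.

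\section{Validity of property (V)}\label{s_v}

For an interval $G$ of $\cl A$, let $\cl C_G$ be the set of positive operators $A$ on $G$ such that
$$T_G^*A^{(n)}T_G\leq A^{(n)},\qquad T\in\ball(M_n(\cl A)),\ n\in\bb N,$$
where matrices are compressed entrywise. We write $\cl C(\cl A)$ for $\cl C_I$. The following facts are immediate from the definition. The set $\cl C_G$ is a weakly closed convex cone. If $L$ is invariant for $\cl A_G$, then $G-L\in\cl C_G$, and compression to $L$ maps $\cl C_G$ into $\cl C_L$. If $R$ commutes with $\cl A_G$, then $R^*\cl C_GR\subseteq\cl C_G$. An invertible positive operator $A$ belongs to $\cl C_G$ if and only if
\begin{equation}\label{eq_cone}
2|(Tx,y)|\leq(A^{(n)}x,x)+((A^{-1})^{(n)}y,y)
\end{equation}
for all $n$, all $T\in\ball(M_n(\cl A))$ and all $x,y\in G^{(n)}$.

Applying the definition to a unitary in $\cl A\cap\cl A^*$ and to its inverse, we see that $\cl C(\cl A)\subseteq(\cl A\cap\cl A^*)'$. In particular,
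\begin{equation}\label{eq_amp}
\cl C(M_n(\cl A))=\{A^{(n)}:A\in\cl C(\cl A)\},
\end{equation}
just as $\Lat M_n(\cl A)=\{L^{(n)}:L\in\Lat\cl A\}$.

For von Neumann algebras, the next statement is a form of Alberti's formula for the transition probability \cite{alb}. The quotient norm in its proof is borrowed from the proof of Paulsen's similarity theorem \cite[Chapter 9]{pau}.

\begin{proposition}\label{p_var}
For every operator algebra $\cl A\subseteq\cl B(H)$ and all $x,y\in H$,
$$2\|\omega_{x,y}|_{\cl A}\|=\inf\left\{(Ax,x)+(A^{-1}y,y):A\in\cl C(\cl A)\mbox{ invertible}\right\}.$$
\end{proposition}

\begin{proof}
One inequality is (\ref{eq_cone}). For the other, set $\nu=\|\omega_{x,y}|_{\cl A}\|$. By the Hahn--Banach theorem and the standard representation of functionals on a C*-algebra, there are a unital $*$-representation $\pi$ of $\cl B(H)$ and vectors $\xi,\eta$ with $\|\xi\|^2=\|\eta\|^2=\nu$ such that $(Sx,y)=(\pi(S)\xi,\eta)$ for $S\in\cl A$. Fix $\epsilon>0$ and let
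$$q(z)=\inf_{S\in\cl A}\left(\|\pi(S)\xi\|^2+\epsilon^{-1}\|z-Sx\|^2\right),\qquad z\in H.$$
This is the squared distance from $(0,\epsilon^{-1/2}z)$ to a linear subspace, so $q(z)=(A_0z,z)$ for a bounded positive operator $A_0$.

Let $[T_{ij}]\in\ball(M_n(\cl A))$, $z_j\in H$ and $S_j\in\cl A$. Put $z_i'=\sum_jT_{ij}z_j$ and $S_i'=\sum_jT_{ij}S_j$. Since $[T_{ij}]$ and $[\pi(T_{ij})]$ are contractions,
$$\sum_i\left(\|\pi(S_i')\xi\|^2+\epsilon^{-1}\|z_i'-S_i'x\|^2\right)\leq\sum_j\left(\|\pi(S_j)\xi\|^2+\epsilon^{-1}\|z_j-S_jx\|^2\right).$$
Hence $\sum_iq(z_i')\leq\sum_jq(z_j)$, and so $A=A_0+\epsilon I$ belongs to $\cl C(\cl A)$.

The choice $S=I$ gives $(Ax,x)\leq\nu+\epsilon\|x\|^2$. From the identity $(z,y)=(\pi(S)\xi,\eta)+(z-Sx,y)$ and the Cauchy--Schwarz inequality, we get $|(z,y)|^2\leq(\nu+\epsilon\|y\|^2)(Az,z)$. Taking $z=A^{-1}y$ yields $(A^{-1}y,y)\leq\nu+\epsilon\|y\|^2$. Now let $\epsilon\to0$.
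\end{proof}

We say that $\cl A$ satisfies \emph{condition (S)} if
\begin{equation}\tag{S}
\chi_{[0,t]}(A)\in\Lat\cl A\qquad\mbox{for all }A\in\cl C(\cl A)\mbox{ and }t\geq0.
\end{equation}

\begin{lemma}\label{l_SV}
Condition (S) implies the complete property (V).
\end{lemma}

\begin{proof}
By (\ref{eq_amp}), condition (S) passes to $M_n(\cl A)$, so it suffices to prove (V). Let $A\in\cl C(\cl A)$ be invertible and $L_t=\chi_{[0,t]}(A)$. By the functional calculus,
$$\int_0^2L_t^\perp\,dt=\min(A,2)\leq A,\qquad\int_0^2L_t\,dt=\max(2-A,0)\leq A^{-1}.$$
The mean of $\|L_t^\perp x\|^2+\|L_ty\|^2$ over $t\in[0,2]$ is therefore at most $\frac12(Ax,x)+\frac12(A^{-1}y,y)$. Apply Proposition \ref{p_var}.
\end{proof}

We next examine the lattices that satisfy (O).

\begin{lemma}\label{l_red}
Suppose that $\cl L=\Lat\cl A$ satisfies (O).
\begin{enumerate}[\rm(i)]
\item If $E\leq F_i$ in $\cl L$ and each $F_i-E$ is reductive, then so is $\bigvee_iF_i-E$. If $E_i\leq F$ in $\cl L$ and each $F-E_i$ is reductive, then so is $F-\bigwedge_iE_i$.
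\item Let $P,Q\in\cl L$, $G=G(P,Q)$ and $P_0=P-PG$. Then $P_0$, $P_0+QG$ and $P_0+G$ belong to $\cl L$, and the interval $G$ is reductive.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) By duality, it suffices to prove the first statement. Since (O) passes to intervals, we may assume that $E=0$. Let $F=\bigvee_iF_i$ and let $L\leq F$ be invariant. The projection $F_i'=F_i-F_i\wedge L$ is invariant, $L\wedge F_i'=0$ and $L\vee F_i'=L\vee F_i$. By (O), each $L\vee F_i-L$ is invariant. So is their join, which is $F-L$.

(ii) Let $Z=P\vee Q-P\wedge Q$. By (O), the algebra $\cl A_Z$ commutes with $PZ$ and $QZ$, and hence with the von Neumann algebra they generate. The latter contains $P\wedge Q^\perp$, $QG$ and $G$. As $P_0=P\wedge Q+P\wedge Q^\perp$, the first assertion follows.

The same von Neumann algebra contains the partial isometry $U$ in the polar decomposition of $P^\perp QP$, which maps $M=PG$ onto $G-M$. We now work in $G$. If $L\leq M$ is invariant, then so is the graph $\Delta=\{x+Ux:x\in L\}$, and $\Delta\wedge M=0$. By (O), the projection $(\Delta\vee M-\Delta)\wedge M=M-L$ is invariant. Thus $M$ is reductive. So is the invariant subspace $G-M$, because $U$ commutes with $\cl A_G$. By (i), $G$ is reductive.
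\end{proof}

\begin{proposition}\label{p_str}
Suppose that $\cl L=\Lat\cl A$ satisfies (O). For every $P\in\cl L$ there exist $E,F\in\cl L\cap\cl L'$ such that
\begin{equation}\label{eq_str}
E\leq P\leq F\quad\mbox{and}\quad(F-E)\cl A(F-E)\subseteq\cl L'.
\end{equation}
\end{proposition}

\begin{proof}
Consider the pairs $(E,F)$ in $\cl L$ with $E\leq P\leq F$ and $F-E$ reductive, ordered by the size of $F-E$. The pair $(P,P)$ is one of them. Applying the two halves of Lemma \ref{l_red} (i) in turn shows that every chain has an upper bound. Let $(E,F)$ be a maximal pair.

Fix $Q\in\cl L$, and set $G=G(F,Q)$, $M=FG$ and $F_0=F-M$. By Lemma \ref{l_red}, the interval $F-F_0$ is reductive, and hence so is $F-E\wedge F_0$. By maximality, $E\leq F_0$. Since $F-E$ is reductive, it follows that $E+M\in\cl L$. The invariant projections $F_0+QG$ and $E+M$ have meet $E$ and join $F_0+G$. By (O), $E+G-QG\in\cl L$, and therefore
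$$E+G=(E+M)\vee(E+G-QG)\in\cl L.$$
By Lemma \ref{l_red} again, $F\vee(E+G)-E$ is reductive. Maximality gives $G\leq F$, which for the generic part means that $G=0$. Thus $F\in\cl L'$ and, by duality, $E\in\cl L'$.

For every $Q\in\cl L$, the projection $Q(F-E)=E\vee(Q\wedge F)-E$ is invariant for $\cl A_{F-E}$, and so commutes with it. This proves (\ref{eq_str}).
\end{proof}

\begin{theorem}\label{th_suff}
Let $\cl A$ be a reflexive algebra whose lattice satisfies (O). Then $\cl A$ satisfies (S), and hence has the complete property (V).
\end{theorem}

\begin{proof}
Let $\cl L=\Lat\cl A$ and $A\in\cl C(\cl A)$. Since $\cl L'\subseteq\cl A\cap\cl A^*$, we have $A\in\cl L''$. Fix $0\leq s<t$ and $T\in\cl A$, and set
$$p=\chi_{[0,s]}(A),\qquad q=\chi_{[t,\infty)}(A),\qquad S=qTp.$$
We claim that $S\in\cl A$. Let $P\in\cl L$ and choose $E,F$ as in Proposition \ref{p_str}. The operators $E$, $F$ and $E^\perp TF=(F-E)T(F-E)$ lie in $\cl L'$, so they commute with $p$ and $q$. Hence $E^\perp SF=qp\,E^\perp TF=0$, and in particular $P^\perp SP=0$. The claim follows by reflexivity.

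Thus $S^*AS\leq\|S\|^2A$, and for every $x\in H$,
$$t\|Sx\|^2\leq(ASpx,Spx)\leq\|S\|^2(Apx,px)\leq s\|S\|^2\|x\|^2.$$
It follows that $S=0$. Letting $t$ decrease to $s$, we obtain $p\in\cl L$. Lemma \ref{l_SV} completes the proof.
\end{proof}

\begin{remark}
(i) Let $\cl M_\alpha\subseteq\cl B(H_\alpha)$ be von Neumann algebras indexed by a partially ordered set. Let $\cl A$ consist of the operators $[T_{\alpha\beta}]$ on $\bigoplus_\alpha H_\alpha$ with $T_{\alpha\alpha}\in\cl M_\alpha$, and $T_{\alpha\beta}=0$ unless $\alpha\leq\beta$. This algebra is reflexive. Its invariant projections are the sums $\bigoplus_\alpha L_\alpha$, with $L_\alpha\in\cl M_\alpha'$, such that $L_\alpha=I$ whenever $\alpha<\beta$ and $L_\beta\neq0$. Condition (O) holds, because $P\vee Q+P\wedge Q-P$ agrees with $Q$ in each coordinate where $Q$ is $0$ or $I$. In general, $\cl A$ is neither selfadjoint nor a CSL algebra.

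(ii) Every operator algebra $\cl A$ containing a masa has the complete property (V), whether or not it is reflexive. Indeed, $\cl C(\cl A)$ is then contained in the masa, so the operator $qTp$ in the last proof again belongs to $\cl A$.
\end{remark}

\section{Necessity of conditions (O) and (S)}\label{s_nec}

Until Theorem \ref{th_main}, we assume that $\cl A$ has the complete property (V), and write $\cl L=\Lat\cl A$. Our first lemma replaces an element $I+a$ of $\cl C_G$ by one that agrees with $I+2a$ to first order. Iterating it will produce invariant subspaces.

\begin{lemma}\label{l_double}
Let $G=F-E$ be an interval and $A\in\cl C_G$ be invertible. There is an operator $B$ on $G$ such that $B+F^\perp\in\Conv\cl L^\perp$ and
\begin{equation}\label{eq_double}
I-\tfrac12A^{-1}\leq B\leq\tfrac12A.
\end{equation}
Moreover, if $0<r<1$ and $B'=rB+\frac{1-r}2I$, then $B'(I-B')^{-1}\in\cl C_G$.
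\end{lemma}

\begin{proof}
For $x\in F$ and $y\in E^\perp$, define an affine function on $\Conv\cl L^\perp$ by
$$f_{x,y}(X)=\tfrac12(AGx,Gx)+\tfrac12(A^{-1}Gy,Gy)-(Xx,x)-((I-X)y,y).$$
By (\ref{eq_comp}), (\ref{eq_cone}) and property (V) for $M_n(\cl A)$, every sum of $n$ such functions has a non-negative maximum. The finite sums form a convex cone. By the minimax theorem, there is $X\in\Conv\cl L^\perp$ with $f_{x,y}(X)\geq0$ for all $x$ and $y$. Taking $x\in E$ and $y\in F^\perp$ shows that $XE=(I-X)F^\perp=0$, so $X=B+F^\perp$ for an operator $B$ on $G$. Taking $x,y\in G$, one of them zero, gives (\ref{eq_double}).

For the second assertion, let $Y=\sum_kt_kR_k$ be a convex combination of elements of $\cl L^\perp$, and let $T\in\ball(\cl A)$. Since $R_kTR_k=R_kT$,
$$YT(I-Y)=\sum_kt_k(R_k-Y)T(R_k-Y),\qquad Y-Y^2=\sum_kt_k(R_k-Y)^2.$$
Consequently,
$$2|(T(I-Y)\xi,Y\eta)|\leq((Y-Y^2)\xi,\xi)+((Y-Y^2)\eta,\eta),\qquad\xi,\eta\in H.$$
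By taking strong limits, this holds for all $Y\in\Conv\cl L^\perp$, and the same argument applies to $M_n(\cl A)$. Choose $Y=B'+F^\perp=rX+\frac{1-r}2(E^\perp+F^\perp)$, and put $\xi=(I-B')^{-1}x$ and $\eta=B'^{-1}y$ for $x,y\in G$. We obtain (\ref{eq_cone}) for the operator $B'(I-B')^{-1}$.
\end{proof}

\begin{lemma}\label{l_cut}
Let $G$ be an interval, $A\in\cl C_G$ be invertible and $\epsilon>0$. There is an invariant projection $L$ of $\cl A_G$ such that
$$LAL\leq(1+\epsilon)L,\qquad G-L\leq A+\epsilon I,\qquad L\perp\ker(I-A).$$
\end{lemma}

\begin{proof}
We construct invertible operators $A_k\in\cl C_G$ and positive contractions $B_k$, with $A_0=A$ and $A_{k+1}=B_k(I-B_k)^{-1}$, such that $A_k$ fixes each vector of $\ker(I-A)$ and
\begin{equation}\label{eq_iter}
B_k\leq\tfrac12A_k+4^{-k-1}\epsilon I,\qquad A_{k+1}\geq2A_k-(1+\epsilon)I.
\end{equation}
Given $A_k$, apply Lemma \ref{l_double} to it and let $B_k=B'$. Then
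$$B_k\leq\tfrac12A_k+\tfrac{1-r}2I,\qquad A_{k+1}+I=(I-B_k)^{-1}\geq2\left(A_k^{-1}+(1-r)I\right)^{-1},$$
so (\ref{eq_iter}) holds if $r$ is close enough to $1$. Also, $0\leq\frac12A_k-B\leq\frac12(A_k+A_k^{-1})-I$. Thus $A_ke=e$ implies $Be=\frac12e$, and hence $A_{k+1}e=e$.

Let $L$ be the closure of the set of vectors $z\in G$ for which there is a sequence $z_k\to z$ with $(A_kz_k,z_k)\to0$. It is a subspace, and it is invariant because $A_k\in\cl C_G$. By (\ref{eq_iter}),
$$A-(1+\epsilon)I\leq2^{-k}\left(A_k-(1+\epsilon)I\right)\leq2^{-k}A_k.$$
Evaluating at $z_k$ and passing to the limit gives $LAL\leq(1+\epsilon)L$. If $Ae=e$, then
$$|(z_k,e)|=|(A_kz_k,e)|\leq(A_kz_k,z_k)^{1/2}\|e\|\to0,$$
so $L\perp e$.

Finally, let $x_0\in G$ be a unit vector, and put $x_{k+1}=(I-B_k)x_k$ and $a_k=(A_kx_k,x_k)$. Then $\|x_k\|\leq1$ and
$$\|x_k-x_{k+1}\|^2+a_{k+1}=(B_kx_k,x_k)\leq\tfrac12a_k+4^{-k-1}\epsilon.$$
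Multiplying by $2^{k+1}$ and summing, we obtain
$$\sum_{k=0}^{m-1}2^{k+1}\|x_k-x_{k+1}\|^2+2^ma_m\leq a_0+\epsilon,\qquad m\in\bb N.$$
Hence $a_m\to0$ and, by the Cauchy--Schwarz inequality, $\sum_k\|x_k-x_{k+1}\|\leq(a_0+\epsilon)^{1/2}$. So $(x_k)$ converges to a vector of $L$, and $\|(G-L)x_0\|^2\leq(Ax_0,x_0)+\epsilon$.
\end{proof}

\begin{lemma}\label{l_top}
\begin{enumerate}[\rm(i)]
\item If $A\in\cl C_G$ and $A\leq I$, then $\ker(I-A)$ is invariant for $(\cl A_G)^*$.
\item If $P,Q\in\cl L$, then $Q-Q\wedge P^\perp$ and $P\wedge Q+Q\wedge P^\perp$ belong to $\cl L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Replacing $A$ by $\frac12(I+A)$, we may assume that $A$ is invertible. Let $R$ be the smallest invariant subspace of $(\cl A_G)^*$ containing $\ker(I-A)$. With $L$ as in Lemma \ref{l_cut}, we have $R\leq G-L\leq A+\epsilon I$. As $\epsilon$ is arbitrary, $R\leq A\leq I$, and so $R=\ker(I-A)$.

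(ii) Applying (i) to $QP^\perp Q\in\cl C_Q$ gives $Q-Q\wedge P^\perp\in\cl L$. By duality, $P^\perp-P^\perp\wedge Q\in\cl L^\perp$, that is, $P+Q\wedge P^\perp\in\cl L$. The meet of this projection with $Q$ is $P\wedge Q+Q\wedge P^\perp$.
\end{proof}

\begin{lemma}\label{l_comm}
If $G$ is a reductive interval, then every $A\in\cl C_G$ commutes with $\cl A_G$.
\end{lemma}

\begin{proof}
Let $\cl N=(\cl A_G\cup(\cl A_G)^*)'$. By weak compactness, there is a selfadjoint $D\in\cl N$ nearest to $A$ in norm. Put $a=A-D$, and suppose that $m=\|a\|>0$. By the Hahn--Banach theorem, there is a selfadjoint functional of norm one on $\cl B(G)$ that annihilates $\cl N$ and takes the value $m$ at $a$. Since it vanishes at $I$, its Jordan decomposition has the form $\frac12(\phi_+-\phi_-)$, where $\phi_+$ and $\phi_-$ are states. These states agree on $\cl N$, and $\phi_\pm(a)=\pm m$. The operator $b=mI-a$ satisfies $0\leq b\leq2mI$ and $\phi_+(b)=\phi_-(2mI-b)=0$. Hence
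\begin{equation}\label{eq_states}
\phi_+(bX)=\phi_+(Xb)=0,\qquad\phi_-(bX)=2m\phi_-(X),\qquad X\in\cl B(G).
\end{equation}

The positive elements of $\cl N$ belong to $\cl C_G$, so $a+cI=A+(cI-D)$ is an invertible element of $\cl C_G$ for large $c$. Apply Lemma \ref{l_cut} to $(c+m/2)^{-1}(a+cI)$, with $\epsilon$ small. We obtain an invariant projection $L$ such that, with $R=G-L$,
$$LbL\geq\tfrac25mL,\qquad RbR\leq\tfrac35mR.$$
Since $G$ is reductive, $R\in\cl N$. Let $\theta=\phi_+(R)=\phi_-(R)$. By (\ref{eq_states}), $\phi_+(LbL)=\phi_+(RbR)$. Thus $2(1-\theta)\leq3\theta$, that is, $\theta\geq\frac25$. On the other hand,
$$(2m\theta)^2=|\phi_-(bR)|^2\leq\phi_-(b)\,\phi_-(RbR)\leq2m\cdot\tfrac35m\theta,$$
so $\theta\leq\frac3{10}$. This contradiction shows that $A\in\cl N$.
\end{proof}

\begin{proposition}\label{p_nec}
The lattice $\cl L$ satisfies (O).
\end{proposition}

\begin{proof}
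Let $P,Q\in\cl L$. We proceed in four steps.

\medskip

\noindent{\it Step 1. Reduction to generic position.}
Set $E=P\wedge Q$ and $G=G(P,Q)$. By Lemma \ref{l_top} (ii), the projections $E+PG$, $E+QG$ and $E+Q\wedge P^\perp$ belong to $\cl L$. The join of the first two is $E+G$, so $G$ is an interval. Since
$$P\vee Q+P\wedge Q-P=(E+Q\wedge P^\perp)\vee(E+G-PG),$$
it suffices to show that $PG$ commutes with $\cl A_G$. From now on we work in $G$, take complements there, and write $P,Q$ for $PG,QG$.

\medskip

\noindent{\it Step 2. If $L\leq P$ is invariant and $Q$ is bounded below on $L$, then $L$ commutes with $\cl A_P$ and is reductive.}
Since $L\wedge Q=0$, Lemma \ref{l_top} (ii) shows that $M=Q\wedge L^\perp$ is invariant, and then that $P-P\wedge M^\perp$ is invariant. A vector $x\in P$ is orthogonal to $M$ if and only if $Qx$ lies in the closure of $Q(L)$. But $Q(L)$ is closed and $Q$ is injective on $P$, so $P\wedge M^\perp=L$. Thus $P-L$ is invariant. The same argument applies to every invariant subspace of $L$, so $L$ is reductive.

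\medskip

\noindent{\it Step 3. The operator $K=|P+Q-I|$ commutes with $\cl A_G$.}
The operator $A=\frac12(P+PQ^\perp P)=P-\frac12PQP$ is an invertible element of $\cl C_P$. For $0<\lambda<1$, apply Lemma \ref{l_cut} to $\lambda^{-1}A$ with $\epsilon=1-\lambda$. We get an invariant projection $L_\lambda\leq P$ such that, with $R_\lambda=P-L_\lambda$,
$$L_\lambda AL_\lambda\leq\lambda(2-\lambda)L_\lambda,\qquad R_\lambda AR_\lambda\geq\lambda^2R_\lambda.$$
By the first inequality, $Q$ is bounded below on $L_\lambda$. By Step 2 and Lemma \ref{l_comm}, $L_\lambda AL_\lambda$ commutes with $\cl A_P$. By the second inequality, $\|R_\lambda Q\|^2\leq2(1-\lambda^2)$. As the range of $PQ$ is dense in $P$, it follows that $L_\lambda\to P$ strongly as $\lambda\to1$. Hence $PQP$ commutes with $\cl A_P$. By symmetry, $QPQ$ commutes with $\cl A_Q$.

Now $K^2P=PQP$ and $K^2Q=QPQ$. For $T\in\cl A_G$, the operator $K^2T-TK^2$ therefore vanishes on $P$ and on $Q$, and so on $P\vee Q=G$.

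\medskip

\noindent{\it Step 4. Conclusion.}
Represent $P$ and $Q$ as the graphs of $\Lambda$ and $-\Lambda$, as in Section \ref{s_intro}, and put $k=(I-\Lambda^2)(I+\Lambda^2)^{-1}$. Then $P+Q-I=k\oplus(-k)$ and $K=k\oplus k$. By Step 3, the cone $\cl C_G$ contains
$$(I+K)^{-1/2}(P^\perp+Q^\perp)(I+K)^{-1/2}=\Lambda^2\oplus I.$$
By Lemma \ref{l_top} (i), the subspace $H_0\oplus0$ is invariant. So each $T\in\cl A_G$ has the form
$$T=\left[\begin{matrix}C&D\\0&R\end{matrix}\right],$$
and its entries commute with $k$, and hence with $\Lambda$. The invariance of the two graphs means that $\Lambda(C\pm D\Lambda)=R\Lambda$. Since $\Lambda$ is injective with dense range, $D=0$ and $C=R$. Thus $T$ commutes with $P$.
\end{proof}

\begin{theorem}\label{th_main}
For an operator algebra $\cl A$ with $\cl L=\Lat\cl A$, the following are equivalent:
\begin{enumerate}[\rm(i)]
\item $\cl A$ has the complete property (V);
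\item $\cl A$ satisfies (S).
\end{enumerate}
They imply each of the following conditions, and are equivalent to each of them if $\cl A$ is reflexive:
\begin{enumerate}[\rm(i)]
\setcounter{enumi}{2}
\item $P\vee Q+P\wedge Q-P\in\cl L$ for all $P,Q\in\cl L$;
\item for every $P\in\cl L$ there exist $E,F\in\cl L\cap\cl L'$ satisfying (\ref{eq_str}).
\end{enumerate}
\end{theorem}

\begin{proof}
The implications (ii)$\Rightarrow$(i)$\Rightarrow$(iii)$\Rightarrow$(iv) are Lemma \ref{l_SV} and Propositions \ref{p_nec} and \ref{p_str}. For reflexive $\cl A$, the proof of Theorem \ref{th_suff} derives (ii) from (iv).

It remains to prove (i)$\Rightarrow$(ii) without reflexivity. Let $\cl S$ be the set of selfadjoint operators $a$ such that $\chi_{(-\infty,t]}(a)\in\cl L$ for all $t$. It is stable under the maps $a\mapsto\alpha a+\beta I$, where $\alpha>0$ and $\beta\in\bb R$. It is also norm closed, since $a\in\cl S$ if and only if $g(a)\cl Af(a)=\{0\}$ for all $t$ and all continuous functions $f$ and $g$ supported in $(-\infty,t]$ and $[t,\infty)$, respectively.

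Assume (i). By Proposition \ref{p_nec}, Theorem \ref{th_suff} applies to $\Alg\cl L$, so
$$\Conv\cl L^\perp\subseteq\cl C(\Alg\cl L)\subseteq\cl S.$$
Let $A\in\cl C(\cl A)$ and $\epsilon>0$. Lemma \ref{l_double}, applied to $I+\epsilon A$, gives $B_\epsilon\in\Conv\cl L^\perp$ with
$$A(I+\epsilon A)^{-1}\leq\epsilon^{-1}(2B_\epsilon-I)\leq A.$$
The middle term lies in $\cl S$ and converges to $A$ in norm as $\epsilon\to0$. Hence $A\in\cl S$.
\end{proof}

\section{Property (V) without matrices}\label{s_scalar}

In this section we give two situations in which property (V) for $\cl A$ alone implies (O).

\begin{proposition}\label{p_cyc}
Let $\cl D=\cl A\cap\cl A^*$, and suppose that $\cl D$ has a cyclic vector or that $\cl D''$ is properly infinite. Then property (V) for $\cl A$ is equivalent to the complete property (V). If $\cl A$ is also reflexive, it is therefore equivalent to (O).
\end{proposition}

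\begin{proof}
For each $x\in H^n$ there is $x'\in H$ with $(X^{(n)}x,x)=(Xx',x')$ for all $X\in\cl D'$. In the first case this holds because $\cl D'$ has a separating vector, so that its normal states are vector states \cite[Theorem 7.2.3]{kr}. In the second, take $x'=\sum_iV_ix_i$, where the $V_i\in\cl D''$ are isometries with orthogonal ranges. Now $\cl D'$ contains $\Lat\cl A$ and $\cl C(\cl A)$. By Proposition \ref{p_var} and (\ref{eq_amp}), each side of (\ref{eq_V}) has the same value for $M_n(\cl A)$, $x$, $y$ as for $\cl A$, $x'$, $y'$.
\end{proof}

The finite dimensional case needs a different argument. Let $\cl K$ be a compact absolutely convex set of contractions on a finite dimensional Hilbert space, and put $N_{\cl K}(x,y)=\max_{T\in\cl K}\re(Tx,y)$. We call $\cl K$ \emph{admissible} if
\begin{equation}\label{eq_adm}
\|T\xi\|^2+\|T^*\eta\|^2+2\re(T\xi,\eta)\leq N_{\cl K}(\xi+T^*\eta,\eta+T\xi)
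\end{equation}
for all $T\in\cl K$ and all vectors $\xi,\eta$. To interpret this condition, fix $x,y$ and a contraction $T$, and consider the convex function
$$\Phi_T(\xi,\eta)=\|x-\xi\|^2+\|y-\eta\|^2+2\re(T\xi,\eta).$$
Its critical points are the solutions of $x=\xi+T^*\eta$, $y=\eta+T\xi$. At such a point $\Phi_T$ attains its minimum, which equals the left hand side of (\ref{eq_adm}).

\begin{lemma}\label{l_desc}
Let $\cl K$ be admissible and $N=N_{\cl K}$.
\begin{enumerate}[\rm(i)]
\item Every pair $(x,y)$ lies within distance $4N(x,y)^{1/2}$ of a zero of $N$.
\item If $N(x,y)>0$ for all non-zero $x,y$, then for all unit vectors $x,y$ there is $T\in\cl K$ with $Tx=y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $x,y$. For $T\in\cl K$ and $0<r<1$, the function $\Phi_{rT}$ has a critical point and dominates $r\Phi_T$. Hence $\inf\Phi_T\leq N(x,y)$. By the minimax theorem, $\inf\max_T\Phi_T\leq N(x,y)$. The last infimum is attained, so there is a pair $(\xi,\eta)$ with
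\begin{equation}\label{eq_desc}
\|x-\xi\|^2+\|y-\eta\|^2+2N(\xi,\eta)\leq N(x,y).
\end{equation}
Iterating (\ref{eq_desc}) proves (i), since $\sum_{k\geq0}2^{-k/2}<4$.

For (ii), let $\kappa>0$ be the minimum of $N$ over pairs of unit vectors. At a minimising pair, (\ref{eq_desc}) gives
$$\kappa\geq\min_{s,t\geq0}\left((1-s)^2+(1-t)^2+2\kappa st\right)=\frac{2\kappa}{1+\kappa}.$$
Thus $\kappa=1$, and (ii) follows.
\end{proof}

In the next two lemmas, $H$ is finite dimensional and $\cl A$ has property (V).

\begin{lemma}\label{l_adm}
Let $G=F-E$ be an interval, $p\in G$ and $P=\cl A_Gp$. Then the sets
$$\cl K_G=\{T_G:T\in\ball(\cl A)\},\qquad\cl J_p=\{T_{G-P}:T\in\ball(\cl A),\ T_Gp=0\}$$
are admissible.
\end{lemma}

\begin{proof}
For $T\in\ball(\cl A)$ and $L\in\Lat\cl A$, we have $\Phi_T(Lx,L^\perp y)=\|L^\perp x\|^2+\|Ly\|^2$. So property (V) implies that $\ball(\cl A)$ is admissible.

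Let $T\in\ball(\cl A)$ be invertible and $\xi,\eta\in G$. Since $T^{-1}\in\cl A$, the vectors $\xi'=T^{-1}T_G\xi$ and $\eta'=(T^*)^{-1}T_G^*\eta$ satisfy $\xi'-\xi\in E$ and $\eta'-\eta\in F^\perp$. By (\ref{eq_comp}), inequality (\ref{eq_adm}) for $\ball(\cl A)$ and $T,\xi',\eta'$ is exactly (\ref{eq_adm}) for $\cl K_G$ and $T_G,\xi,\eta$. The invertible elements are dense in $\ball(\cl A)$, so $\cl K_G$ is admissible.

We now work in $G$. Let $T\in r\cl K_G$, where $0<r<1$, and suppose that $Tp=0$. Let $\xi,\eta\in P^\perp$, and put $x=\xi+T^*\eta$ and $y=\eta+P^\perp T\xi$. Choose $S\in\cl A_G$ with $Sp=-PT\xi$. For $v\in G$ and small $\epsilon>0$, apply (\ref{eq_adm}) to
$$T'=T+\epsilon S\in\cl K_G,\qquad\xi'=\xi+\epsilon^{-1}p,\qquad\eta'=\eta+\epsilon(v-S\xi).$$
We have $T'\xi'=P^\perp T\xi+\epsilon S\xi$ and $T'^*\eta'=T^*\eta+O(\epsilon)$, so
$$\xi'+T'^*\eta'=x+\epsilon^{-1}p+O(\epsilon),\qquad\eta'+T'\xi'=y+\epsilon v.$$
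Since $y\perp\cl A_Gp$, letting $\epsilon\to0$ gives
$$\|P^\perp T\xi\|^2+\|T^*\eta\|^2+2\re(T\xi,\eta)\leq\max_{R\in\cl K_G}\re\left((Rx,y)+(Rp,v)\right).$$
By the minimax theorem, the infimum of the right hand side over $v$ is $N_{\cl J_p}(x,y)$. This proves (\ref{eq_adm}) for the elements of $r\cl J_p$, and hence for all of $\cl J_p$ by continuity.
\end{proof}

We regard intervals as $\cl A$-modules, and call a non-zero interval \emph{simple} if it has no non-trivial invariant subspace.

\begin{lemma}\label{l_simple}
\begin{enumerate}[\rm(i)]
\item Every module isomorphism between simple intervals is a scalar multiple of an isometry.
\item If an interval $G$ is the algebraic direct sum of two simple invariant subspaces $P$ and $Q$, then $G-P$ is invariant.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $Z$ be such an isomorphism, with domain $M$, and let $x,y\in M$ be unit vectors. As $M$ is simple, Lemma \ref{l_desc} (ii) applies to $\cl K_M$. So $y=T_Mx$ for some $T\in\ball(\cl A)$, and hence $\|Zy\|\leq\|Zx\|$. By symmetry, equality holds.

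(ii) Suppose first that there is a module isomorphism $Z:P\to Q$. By (i), $\|Zx\|$ and $\|x+\lambda Zx\|$ are constant on the unit sphere of $P$, for every $\lambda\in\bb C$. So $(Zx,x)$ has a constant value $\mu$ there, that is, $PZ=\mu I$. Then $x\mapsto Zx-\mu x$ is an injective module map of $P$ into $G$. Its range lies in $G-P$ and, by counting dimensions, equals it.

Suppose now that $P$ and $Q$ are not isomorphic. By Wedderburn's theorem, $\cl A_G$ contains every operator that leaves $P$ and $Q$ invariant. Assume that there is $q\in Q$ with $p=Pq\neq0$, and put $x=q-p$. Then $P=\cl A_Gp$, and $x$ is a non-zero vector in $G-P$. The set $\cl J_p$ spans $\cl B(G-P)$, so Lemma \ref{l_desc} (ii) applies to it. We obtain $T\in\cl K_G$ with $Tp=0$ and $(G-P)Tx=x$. As $T$ is a contraction, $Tx=x$. But then $x=Tq\in Q$ and $p\in P\cap Q$, a contradiction. Hence $Q=G-P$.
\end{proof}

\begin{theorem}\label{th_fd}
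Let $H$ be finite dimensional. If $\cl A\subseteq\cl B(H)$ has property (V), then $\Lat\cl A$ satisfies (O). Consequently, for a reflexive algebra on $H$, property (V), the complete property (V) and condition (O) are equivalent.
\end{theorem}

\begin{proof}
In view of Theorem \ref{th_suff}, it suffices to prove the following: if an interval $G$ is the algebraic direct sum of non-zero invariant subspaces $P$ and $Q$, then $G-P$ is invariant. We argue by induction on $\dim G$, for $\cl A$ and $\cl A^*$ simultaneously. By Lemma \ref{l_simple}, we may assume that $P$ and $Q$ are not both simple. Passing to $\cl A^*$ and the pair $(G-P,G-Q)$ if necessary, we may assume that $Q$ is not simple.

Choose a simple invariant subspace $M\leq Q$, and set
$$V=P\vee M-P,\qquad W=G-P\vee M.$$
The inductive hypothesis, applied to the intervals $P\vee M$ and $G-M$, shows that $V$ and $M+W$ are invariant. Since $G-P=V+W$, we are done if $V=M$. Suppose that $V\neq M$. We will show that $W$ is invariant.

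The projection onto $V$ restricts to a module isomorphism of $M$ onto $V$, so $V$ is simple and $M\wedge V=0$. By Lemma \ref{l_simple}, $M\vee V-M$ is invariant, and there is an isometric module isomorphism $U$ of $M$ onto it. For $0<s<1$, put $c=(1-s^2)^{1/2}$. The subspaces
$$E_s=\{cz+sUz:z\in M\},\qquad M_s=\{sz-cUz:z\in M\}$$
are invariant, simple and mutually orthogonal. Thus
$$G_s=M_s+W=(M\vee V+W)-E_s$$
is an interval, and $\dim G_s<\dim G$.

Fix unit vectors $x\in W$ and $y\in M$, and let $y_s=sy-cUy$. Since $M+W$ is invariant and orthogonal to $Uy$,
\begin{equation}\label{eq_weak}
(Tw,y_s)=s(Tw,y),\qquad T\in\cl A,\ w\in W.
\end{equation}
By Lemmas \ref{l_desc} (i) and \ref{l_adm}, there are $x',y'\in G_s$, within distance $4s^{1/2}$ of $x$ and $y_s$ respectively, such that $L=\cl A_{G_s}x'$ is orthogonal to $y'$. For small $s$ we have $(y',y_s)\neq0$, so $M_s$ is not contained in $L$, and hence $M_s\wedge L=0$. By the inductive hypothesis, $M_s\vee L-M_s$ is invariant for $\cl A_{G_s}$. It contains $Wx'$ and is orthogonal to $y_s$. By (\ref{eq_weak}), $(TWx',y)=0$ for all $T\in\cl A$. Letting $s\to0$, we obtain $(Tx,y)=0$. Since $M+W$ is invariant, it follows that $W$ is invariant, as required.
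\end{proof}

\begin{remark}
(i) The intersection of a von Neumann algebra with a CSL algebra need not have property (V), even when the CSL is a nest contained in the von Neumann algebra. Let
$$\cl A=\left\{\left[\begin{matrix}\alpha I&\beta I\\0&\gamma I\end{matrix}\right]:\alpha,\beta,\gamma\in\bb C\right\}\subseteq\cl B(\bb C^2\oplus\bb C^2),$$
and let $p,q$ be non-commuting rank one projections on $\bb C^2$. Then $P=p\oplus0$ and $Q=q\oplus q$ are invariant, while $P\vee Q+P\wedge Q-P=p^\perp\oplus q$ is not. By Theorem \ref{th_fd}, $\cl A$ fails (V).

(ii) It remains open whether property (V) implies (O) for every operator algebra. By Theorem \ref{th_main}, this is the same as asking whether every reflexive algebra with property (V) has the complete property (V).
\end{remark}

\end{document}
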